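\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Lv}{\mathcal{L}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Dense Legendrian leaves for arbitrary distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Falla Luza and Rosas showed that a germ of holomorphic distribution with separated variables is tangent to a vector field whose leaves are somewhere dense in the orbits of the distribution. We prove this for every germ, regular or singular. For regular germs of any rank, density holds on a full neighborhood of the origin, outside an invariant hypersurface. We also prove a global statement: every holomorphic distribution on a projective manifold is tangent to a rational vector field such that, on a Zariski open set, each leaf is dense in its orbit. In both settings the vector field has the same meromorphic first integrals as the distribution. This answers a question of Bonnet for complex function fields of any dimension.
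\end{abstract}
\maketitle

\section{Introduction}

Let $2\le r\le n$ and write the points of $\CC^n$ as $(x,z)\in\CC^r\times\CC^{n-r}$. In suitable linear coordinates, a germ $\D$ of regular holomorphic distribution of rank $r$ is given by a system
\begin{equation}\label{system}
dz_j=\omega_j=\sum_{i=1}^r a_{ij}(x,z)\,dx_i,\qquad j=1,\dots,n-r.
\end{equation}
The system has \emph{separated variables} if the $a_{ij}$ do not depend on $z$, as happens for the Darboux normal form of a contact structure. In that case Falla Luza and Rosas \cite{FR1} construct a submersion $H_\D$ that generates the first integrals of $\D$. They also construct a vector field tangent to $\D$ whose leaves are dense in the levels of $H_\D$ on some open set. When $r=2$, this open set fills a neighborhood of the origin up to a hypersurface. Our aim is to remove both restrictions and to obtain the corresponding global result.

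We first fix some terminology. A \emph{distribution} on a connected complex manifold is a saturated coherent subsheaf of the tangent sheaf. It is \emph{regular} where it is a subbundle. We always assume that the rank $r$ is at least $2$, the case of rank one being trivial. As in \cite{FR1}, a vector field tangent to $\D$ is called \emph{Legendrian}.

If $\D$ is regular, Nagano's theorem \cite{Nag} partitions the manifold into connected, injectively immersed complex submanifolds whose tangent spaces are spanned by the iterated brackets of local sections of $\D$. These are the \emph{orbits} of $\D$, and their dimensions may vary. For separated variables they are the components of the levels of $H_\D$. We call $\D$ \emph{bracket generating} if its orbits are open. We say that $\D$ has \emph{step at most $s$} if the brackets of length $\le s$ span the tangent space to the orbit at every point. By Noetherianity such an $s$ exists near each point, and it exists globally for an algebraic distribution on an affine variety.

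Our first statement concerns first integrals.

\begin{thm}\label{integrals}
\begin{enumerate}
\item Every germ of distribution $\D$ on $(\CC^n,0)$ admits a germ of Legendrian holomorphic vector field with the same meromorphic first integrals as $\D$.
\item Every distribution $\D$ on a projective manifold admits a Legendrian rational vector field with the same rational first integrals as $\D$.
\end{enumerate}
\end{thm}

Bonnet \cite{Bon} proved the analogue for regular first integrals on affine varieties and asked whether it holds for fields. Item (2) answers this for function fields over $\CC$. It was known for integrable distributions and in dimension three \cite{FR2}. Item (1) was proved in \cite{FR1} for separated variables.

Theorem \ref{integrals} follows from our two main results, Theorems \ref{local} and \ref{global}. A leaf of a Legendrian vector field lies in one orbit, so the most one can ask is that it be dense there. Density in an orbit always refers to the manifold topology of the orbit, which is at least as fine as the induced topology.

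\begin{thm}\label{local}
Let $\D$ be a germ of distribution on $(\CC^n,0)$. There is a germ of Legendrian holomorphic vector field $Z$ with the following properties.
\begin{enumerate}
\item If $\D$ is regular, there are a $Z$-invariant hypersurface $\mathcal S$ and arbitrarily small open neighborhoods $\Delta$ of the origin such that every leaf of $Z|_\Delta$ outside $\mathcal S$ is dense in its orbit of $\D|_\Delta$.
\item In general, every neighborhood of the origin contains a nonempty open set $\Delta^*$, on which $\D$ is regular, such that every leaf of $Z|_{\Delta^*}$ is dense in its orbit of $\D|_{\Delta^*}$.
\end{enumerate}
\end{thm}

The construction uses very little information about $\D$.

\begin{prop}\label{details}
If $\D$ is given by \eqref{system} and has step at most $s$, then in Theorem \ref{local} one can take
\[
Z=X+\sum_j\omega_j(X)\frac{\partial}{\partial z_j},\qquad \mathcal S=S\times\CC^{n-r}.
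\]
Here $X$ is a homogeneous polynomial vector field on $\CC^r$, $S$ is a finite union of hyperplanes, and both depend only on $r$ and $s$.
\end{prop}

We turn to globally defined distributions. For bracket generating systems with separated variables, everywhere dense leaves are obtained in \cite{FR1}. There, paths are lifted to $\D$ by quadratures. For a general distribution, lifting a path means solving a nonlinear equation, whose solutions may have natural boundaries. Nevertheless, no hypothesis is needed.

\begin{thm}\label{global}
Let $\D$ be a distribution on a projective manifold. There are a Legendrian rational vector field $Z$ and a nonempty Zariski open set $U$, on which $\D$ is regular and $Z$ is holomorphic, such that every leaf of $Z|_U$ is dense in its orbit of $\D|_U$.
\end{thm}

\begin{cor}\label{dense}
A distribution on a projective manifold that is bracket generating near some point contains a one-dimensional singular foliation whose leaves, outside a hypersurface, are all dense in the manifold for the Euclidean topology.
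\end{cor}

These results may be compared with Chow's theorem \cite{Chow}, which joins any two points of an orbit by a path made of pieces of flows of several vector fields. Here a single vector field does so approximately. Individual dense Legendrian curves can be produced by approximation methods, see for instance \cite{AC}. For the whole tangent bundle of $\mathbb{CP}^n$, Loray and Rebelo \cite{LR} prove more than Corollary \ref{dense}: they find open sets of foliations with all leaves dense.

From \cite{FR1} we take the idea of lifting a logarithmic foliation whose holonomy is dense and contains contractions, so that points near the origin are almost joined by short paths in a leaf. A homogeneous foliation with a homothety in its holonomy is lifted in \cite{FR2}. We replace the period computations of \cite{FR1} by Chen's iterated integrals \cite{Chen} along loops that pass through the singular point. For the global theorem we adapt Kohn's multiplier ideals \cite{Kohn} and Catlin's bounded weights with large Levi form \cite{Cat} to curves tangent to $\D$.

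\section{Lifting vector fields and paths}

Let $\D$ be a distribution on $\Omega$ and let $\pi\colon\Omega\to\CC^r$ be holomorphic. A point is \emph{transverse} if $\D$ is regular there and $d\pi$ maps it isomorphically onto $\CC^r$. It is a \emph{transverse zero} if, in addition, $\pi$ vanishes there. A vector field $X$ on $\CC^r$ has a unique Legendrian lift $X^\D$ on the set of transverse points. If $\xi_1,\dots,\xi_r$ are Legendrian and
\[
J=\det(\xi_i\pi_j)\not\equiv0,
\]
then Cramer's rule shows that $JX^\D$ extends to a holomorphic combination of the $\xi_i$.

Paths are absolutely continuous. Paths and holomorphic curves tangent to $\D$ are called \emph{horizontal}. If $\D$ is regular, a horizontal path stays in one orbit and is continuous as a map into it, because its differential equation can be solved inside the orbit.

\subsection*{Holonomy of loops}
Near a transverse zero, take coordinates $(x,z)$ centered at it with $\pi=x$. A path $\gamma\colon[0,1]\to\CC^r$ is lifted by integrating the time-dependent field
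\[
W_\sigma=\sum_i\gamma_i'(\sigma)\,\partial_i^\D .
\]
By Gronwall's lemma, short paths can be lifted from points near the origin, with a bounded change of length. The lift depends continuously on its initial point and on $\gamma'\in L^1$.

By a \emph{loop} we mean a loop based at $0\in\CC^r$. Loops form a Banach space, normed by length. For a loop $\gamma$ and small $\lambda\in\CC$, lifting $\lambda\gamma$ defines a local biholomorphism $h_{\lambda\gamma}$ of the fiber $\{x=0\}$, holomorphic in $\lambda$.

Let $\mathfrak f=\bigoplus_k\mathfrak f_k$ be the free Lie algebra on the canonical basis $e_1,\dots,e_r$ of $\mathfrak f_1=\CC^r$. Let $\operatorname{ev}$ be the homomorphism with $\operatorname{ev}e_i=\partial_i^\D$, and set
\[
P_k(\gamma)=\int_{\sigma_1<\dots<\sigma_k}
[\gamma'(\sigma_1),[\gamma'(\sigma_2),\dots,\gamma'(\sigma_k)]\cdots]\,d\sigma_1\cdots d\sigma_k\in\mathfrak f_k .
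\]
This is a continuous polynomial in $\gamma$, invariant under increasing reparametrizations. If $\Phi_\sigma$ is the flow of $\lambda W_\sigma$, then
\[
(d\Phi_1)^{-1}\partial_\lambda\Phi_1=\int_0^1\Phi_\sigma^*W_\sigma\,d\sigma,
\qquad
\frac{d}{d\sigma}\Phi_\sigma^*W=\lambda\,\Phi_\sigma^*[W_\sigma,W]
\]
for any fixed field $W$. Iterating the second identity inside the first gives the Taylor expansion
\begin{equation}\label{taylor}
(dh_{\lambda\gamma})^{-1}\partial_\lambda h_{\lambda\gamma}=\sum_{k\ge2}\lambda^{k-1}\operatorname{ev}P_k(\gamma)
\quad\text{on }\{x=0\}.
\end{equation}

\begin{lem}\label{span}
For $k\ge2$, the elements $P_k(\gamma)$, where $\gamma$ runs over all loops, span $\mathfrak f_k$.
\end{lem}
\begin{proof}
The series $1+\sum_k\int_{\sigma_1<\dots<\sigma_k}\gamma'(\sigma_1)\otimes\dots\otimes\gamma'(\sigma_k)$ is multiplicative under concatenation of paths and is inverted by reversal \cite{Chen}. Let $w\in\mathfrak f_k$ be an iterated bracket of the $e_i$. The corresponding iterated commutator of unit segments is a loop $\gamma$ whose series is $1+w$ plus terms of degree $>k$. By the Dynkin--Specht--Wever theorem \cite{Reu}, replacing tensor products by nested brackets multiplies $w$ by $k$. Hence $P_k(\gamma)=kw$.
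\end{proof}

\subsection*{Closed sets invariant by holonomy}
A finite family $\Gamma$ of loops is \emph{$s$-spanning} if $\{P_k(\gamma):\gamma\in\Gamma\}$ spans $\mathfrak f_k$ for $2\le k\le s$. This is an open condition. The next proof uses Bony's nearest point argument \cite{Bony}.

\begin{lem}\label{closed}
Suppose that $\D$ is bracket generating of step at most $s$, and that $\Gamma$ is $s$-spanning. Let $\Sigma\ni0$ be a closed subset of $\{x=0\}$ such that $h_{\lambda\gamma}^{\pm1}(z)\in\Sigma$ for all $\gamma\in\Gamma$, all small $\lambda$ and all small $z\in\Sigma$. Then $\Sigma$ is a neighborhood of $0$ in $\{x=0\}$.
\end{lem}
\begin{proof}
Suppose that $z'\notin\Sigma$ is very close to $0$, and let $z\in\Sigma$ be a nearest point to $z'$. Then $|z|\le2|z'|$. The holomorphic curve $\mu\mapsto h_{\lambda\gamma}^{-1}h_{\mu\gamma}(z)$ lies in $\Sigma$ and passes through $z$ at $\mu=\lambda$. Its tangent vector there is therefore Hermitian orthogonal to $z'-z$. By \eqref{taylor}, so is each $\operatorname{ev}P_k(\gamma)(z)$. Thus all brackets of lengths $2,\dots,s$ of the $\partial_i^\D$ are orthogonal to $z'-z$ at $z$. These brackets are vertical, and together with the $\partial_i^\D$ they span the tangent space. So they span the vertical space, a contradiction.
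\end{proof}

\section{Polynomial maps and plurisubharmonic weights}\label{weights}

This section is needed only for the global results. Let $V\subset\CC^d$ be a smooth irreducible closed algebraic subvariety of dimension $n$. We assume that the coordinates $w_i$ do not vanish on $V$, and that each $1/w_i$ agrees on $V$ with a coordinate. In particular $\max_i|w_i|\ge1$ on $V$. Let $\D$ be spanned by pointwise independent polynomial vector fields $\xi_1,\dots,\xi_r$ on $V$. For $p\in V$ put
\[
\rho(p)=2+|p|,\qquad V_p=\{w\in V:|w-p|\le1\}.
\]
We write $\Lv\varphi$ for the Levi form, normalized by $\Lv|w|^2(v)=|v|^2$. Inequalities between Hermitian forms are meant for all vectors $v\in\D$ over $V_p$.

\begin{prop}\label{proj}
There are a polynomial map $\pi\colon V\to\CC^r$, with $J=\det(\xi_i\pi_j)\not\equiv0$, and $m\in\mathbb N$ such that the following holds for every $p\in V$.
\begin{enumerate}
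\item For each $T\ge1$ there is a smooth $\varphi$ on $V_p$ with
\[
0\le\varphi\le\frac1{4T},\qquad 2|v|^2\le\Lv\varphi+\frac{T^m}{4\rho(p)^2}|d\pi|^2 .
\]
\item For each $R\ge\rho(p)$ there is a smooth $\varphi$ on $V_p$ with $0\le\varphi\le1/R$, such that $\Lv\varphi\ge|v|^2/4$ wherever $|J|^2+|\pi_2|^2+\dots+|\pi_r|^2\le R^{-m}$.
\end{enumerate}
\end{prop}

The map $\pi$ will have large degree. To obtain exponents that do not depend on this degree, we first treat the map as an unknown $u$.

Let $\mathcal A$ be the polynomial ring over $\CC[V]$ in the symbols $\partial^au_j$, where $1\le j\le r$ and $a\in\mathbb Z_{\ge0}^d$. The $\xi_i$ act on $\mathcal A$ as derivations, by the chain rule. A \emph{test} is a triple $(p,R,u)$, where $p\in V$, $R\ge\rho(p)$, and $u$ is a holomorphic map from the ball $B(p,2)\subset\CC^d$ to $\CC^r$ with $|u|\le1$. A test turns each $f\in\mathcal A$ into a holomorphic function near $V_p$. By Cauchy's estimates,
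\[
|f|\le R^c,\qquad |df(v)|\le R^c|v|\quad\text{on }V_p,
\]
where $c$ depends only on $f$.

By a \emph{form} we mean a rule assigning to each $(p,u)$ a nonnegative Hermitian form on $\D$ over $V_p$. Fix a form $\mathfrak e$. We call a form $\mathfrak q$ \emph{controlled} if there is $m$ such that every test admits a smooth $\varphi$ on $V_p$ with
\[
0\le\varphi\le 1/R,\qquad \mathfrak q\le\Lv\varphi+R^m\mathfrak e+|v|^2/R .
\]
Suppose that $\mathfrak q_1,\dots,\mathfrak q_h$ are controlled and that, for some $c\ge0$, every test admits a smooth $\psi$ with
\begin{equation}\label{rule}
0\le\psi\le\frac1{2R},\qquad \mathfrak q\le\Lv\psi+R^c\sum_a\mathfrak q_a+\frac{|v|^2}{2R}.
\end{equation}
Then $\mathfrak q$ is controlled: apply the definition to the $\mathfrak q_a$ with $R^{c+h+1}$ in place of $R$, and multiply by $R^c$.

\begin{lem}\label{kohn}
Let $\mathcal R$ be $\mathcal A$ or $\CC[V]$, and let $I$ be the set of $f\in\mathcal R$ such that $|f|^2|v|^2$ is controlled. Then $I$ is a radical ideal. For each prime $\mathfrak p$ minimal over $I$ there is a derivation $W=\sum c_i\xi_i$, with the $c_i\in\mathcal R$ not all in $\mathfrak p$, such that $W\mathfrak p\subset\mathfrak p$, and such that $Wg\in\mathfrak p$ whenever $g\in\mathcal R$ and $|dg|^2$ is controlled.
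\end{lem}
\begin{proof}
By \eqref{rule} with $\psi=0$, the set $I$ is an ideal. It is radical because $|f|^2\le\frac1{2R}+R^2|f|^4$.

Let $f\in I$, and set $y=2R|f|^2$ and $\psi=|f|^2/(1+y)$. Then $0\le\psi\le1/(2R)$ and
\[
\Lv\psi=\frac{1-y}{(1+y)^3}|df|^2\ge(1-4y)|df|^2 .
\]
Hence $|df|^2\le\Lv\psi+R^c|f|^2|v|^2$, and $|df|^2$ is controlled.

For $g_1,\dots,g_r\in\mathcal R$, Cramer's rule gives
\[
|\det(\xi_ig_j)|^2|v|^2\le R^c\sum_j|dg_j|^2 .
\]
Consider the matrix with rows $(\xi_1g,\dots,\xi_rg)$, where $g$ runs over the elements with $|dg|^2$ controlled. Its $r\times r$ minors lie in $I$, so it has a nonzero kernel vector over the fraction field of $\mathcal R/\mathfrak p$. Clearing denominators, we get $W$ with $Wg\in\mathfrak p$ for all these $g$. In particular $WI\subset\mathfrak p$.

Finally, let $f\in\mathfrak p$. The localization of the reduced ring $\mathcal R/I$ at the minimal prime $\mathfrak p$ is a field, so $gf\in I$ for some $g\notin\mathfrak p$. Then $gWf+fWg\in\mathfrak p$, whence $Wf\in\mathfrak p$.
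\end{proof}

Put $k=n+d+2$. Let $\mathcal J$ be the space of $k$-jets, at points of $V$, of maps $u\colon\CC^d\to\CC^r$. Its coordinate ring is a subring of $\mathcal A$. We define two subsets of $\mathcal J$.
\begin{itemize}
\item A jet at $w$ lies in $B_1$ if there is a germ of immersed horizontal curve $\gamma(\zeta)$, with $\gamma(0)=w$, such that $du(\gamma')=O(\zeta^k)$.
\item It lies in $B_2$ if there are a germ of immersed horizontal curve $\gamma$ at $w$ and a holomorphic section $\theta$ of $\D$ along $\gamma$, independent of $\gamma'$ at $w$, such that $du_j(\gamma')$ and $du_j(\theta)$ are $O(\zeta^k)$ for $j=2,\dots,r$.
\end{itemize}

\begin{lem}\label{jets}
The Zariski closure $B$ of $B_1\cup B_2$ has codimension at least $k$. If $\mathfrak e=|du|^2$ and $\mathcal R=\mathcal A$, every $f\in\CC[\mathcal J]$ vanishing on $B$ belongs to $I$.
\end{lem}
\begin{proof}
After reparametrization, $\gamma'=\sum c_i(\zeta)\xi_i(\gamma)$ with $c_{i_0}\equiv1$ for some $i_0$. The condition defining $B_1$ involves the $(r-1)k$ free parameters $c_i^{(a)}(0)$, where $i\ne i_0$ and $0\le a<k$. It consists of the polynomial equations
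\[
F_{jl}:=(u_j\circ\gamma)^{(l)}(0)=0,\qquad 1\le j\le r,\quad 1\le l\le k .
\]
For fixed $w$ and fixed parameters, these are $rk$ independent linear equations on the jet. So $B_1$ is constructible of codimension at least $k$.

For $B_2$ we may also normalize $\theta=\sum\theta_i\xi_i$ so that $\theta_{i_0}\equiv0$ and another coefficient is $1$. There are now $(2r-3)k$ parameters and $2(r-1)k$ linear equations. The equations are independent, as one sees in coordinates of $\CC^d$ in which $\gamma$ is the first axis and $\theta=\partial_2$. Again the codimension is at least $k$.

Let $f$ vanish on $B$, let $\mathfrak p$ be minimal over $I$, and take $W$ from Lemma \ref{kohn}. It induces a derivation of the fraction field of $\mathcal A/\mathfrak p$ that kills every $u_j$. We rescale it so that $c_{i_0}=1$ for some $i_0$. By the Nullstellensatz, a power of $f$ lies in the ideal generated by the corresponding $F_{jl}$. The substitution $c_i^{(a)}(0)\mapsto W^ac_i$ sends $F_{jl}$ to $W^lu_j=0$. Hence $f\in\mathfrak p$. Since $I$ is radical and $\mathfrak p$ was arbitrary, $f\in I$.
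\end{proof}

\begin{proof}[Proof of Proposition \ref{proj}]
Let $q=(q_1,\dots,q_d)$ consist of polynomial maps $\CC^d\to\CC^r$ of degree $\le k$. For $(w,y,M)\in V\times\CC^d\times\CC$, let $\Theta_q(w,y,M)\in\mathcal J$ be the $k$-jet at $w$ of
\[
w'\longmapsto\sum_i y_i\,(w_i'/w_i)^M q_i(w').
\]
By the binomial series, $\Theta_q$ is a regular map. If $y\ne0$, it is linear in $q$ and surjective onto the fiber of $\mathcal J$ over $w$. Therefore
\[
\{(w,y,M,q):y\ne0,\ \Theta_q(w,y,M)\in B\}
\]
has codimension at least $k>n+d+1$, and does not project onto the space of all $q$. Fix $q$ such that $\Theta_q(w,y,M)\notin B$ whenever $y\ne0$. For $M\in\mathbb N$ set
\[
\Pi_M(w)=\sum_iw_i^Mq_i(w).
\]
The jet of $\lambda\Pi_M$ at $w$ is $\Theta_q(w,y,M)$ with $y_i=\lambda w_i^M$.

\emph{Proof of (1).} Let $f_1,\dots,f_h$ generate the ideal of $B$. The common zeros of the $f_a\circ\Theta_q$ lie in $\{y=0\}$. So a power of each $y_i$ is a combination of them, with coefficients regular on $V\times\CC^d\times\CC$. Thus there is $b_0$, \emph{independent of $M$}, such that
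\[
|y|^{b_0}\le C_M\,\rho(w)^{b_0}\sum_a|f_a\circ\Theta_q(w,y,M)|^2\qquad\text{for }|y|\le1 .
\]
Here and below, $C_M$ and $c_M$ denote positive constants that may depend on $M$.

Given $p$, put $u=\Pi_M/(C_M\rho(p)^{M+k})$. If $C_M$ is large, then $|u|\le1$ on $B(p,2)$, and on $V_p$ the corresponding $y$ satisfies $c_M\rho(p)^{-k}\le|y|\le1$. Hence
\[
\sum_a|f_a|^2\ge\eta:=c_M\rho(p)^{-b}\quad\text{on }V_p,
\]
where $c_M\le1$, and $b\ge1$ is independent of $M$.

By Lemma \ref{jets}, the form $\sum|f_a|^2|v|^2$ is controlled for $\mathfrak e=|du|^2$, with an exponent $m$ independent of $M$. Use the test $(p,16T/\eta,u)$, absorb the term $|v|^2/R$ into the left side, and multiply by $4/\eta$. We obtain $\varphi$ with $0\le\varphi\le1/(4T)$ and
\[
2|v|^2\le\Lv\varphi+C_MT^m\rho(p)^{b(m+1)-2M}|d\Pi_M|^2 .
\]
Fix $M$ with $2M\ge b(m+1)+2$ and let $\pi=2\sqrt{C_M}\,\Pi_M$. This gives (1).

\emph{Proof of (2).} The jets of $\pi$ avoid $B_1$, so $\pi$ is nonconstant on every horizontal curve. In particular $J\not\equiv0$. Suppose that a horizontal curve $\gamma$ lies in
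\[
Y_0=\{J=\pi_2=\dots=\pi_r=0\}.
\]
Near a generic point of $\gamma$ we have $d\pi(\gamma')\ne0$, and $\D\cap\ker d\pi$ has a nonvanishing section $\theta$ along $\gamma$. The jet of $\pi$ then lies in $B_2$, which is impossible.

Now apply Lemma \ref{kohn} to $\mathcal R=\CC[V]$ and $\mathfrak e=(|J|^2+\sum_{j\ge2}|\pi_j|^2)|v|^2$. Here $I$ contains $J,\pi_2,\dots,\pi_r$. A minimal prime over $I$ would define a subvariety of $Y_0$ containing a nonconstant integral curve of $W$. So $1\in I$, that is,
\[
|v|^2\le\Lv\varphi+R^{m'}\mathfrak e+|v|^2/R
\]
for some $m'$. Since $R\ge2$, item (2) follows once $m\ge m'+2$. Increasing $m$ does not affect (1).
\end{proof}

\section{Proof of the results}

All our vector fields come from the following model, which is constructed in Section \ref{secmodel}. Let $\TT$ be the group of invertible diagonal $r\times r$ matrices whose first and last diagonal entries agree. It contains the homotheties. Let $\ell\subset\CC^r$ be the $x_1$-axis.

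\begin{prop}\label{model}
Given $r,s\ge2$, there are a homogeneous polynomial vector field $X$ on $\CC^r$ and an $X$-invariant finite union $S$ of linear hyperplanes, containing the zeros of $X$, with the following properties. Call a path \emph{leafwise} if it runs in a leaf of $X$ outside $S$.
\begin{enumerate}
\item The group $\TT$ maps leafwise paths to leafwise paths.
\item There is $C>0$ such that, for $x,y\notin S$, the point $x$ is joined to points $gy$, with $g\in\TT$ arbitrarily close to the identity, by leafwise paths of length $\le C(|x|+|y|)$. Also, $x$ is joined to $0$ by a path of length $\le C|x|$ that is leafwise except at its end.
\item There is an $s$-spanning family of loops that are leafwise except at their endpoints.
\item The set $\ell\setminus\{0\}$ is a leaf. There is a polynomial $G$ such that, for every $\varepsilon>0$, every leaf outside $S$ contains an integral curve $\delta\colon\{\re\zeta<3\}\to\{G\ne0\}$ of $X/G$ with
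\[
|\delta(\zeta)|\le\varepsilon e^{\re\zeta-\im\zeta},
\]
for which the sequence $\delta(-k-k\ii)$, $k\in\mathbb N$, has a limit point in $\ell\setminus\{0\}$.
\end{enumerate}
\end{prop}

The first three properties give a criterion for density.

\begin{lem}\label{criterion}
Let $\D$ be regular of step at most $s$ on $\Omega$, and let $\pi\colon\Omega\to\CC^r$ be holomorphic. Let $Z$ be a Legendrian holomorphic vector field with $d\pi(Z)=a\cdot X\circ\pi$, where $a$ is holomorphic and nonzero at transverse points. Let $U$ be the complement of an analytic set containing $\pi^{-1}(S)$. If every leaf of $Z$ meeting $U$ accumulates at a transverse zero, then every such leaf is dense in its orbit.
\end{lem}
\begin{proof}
The set $\pi^{-1}(S)$ is $Z$-invariant, so the leaves in question avoid it.

\emph{Step 1. If $\D$ is bracket generating and a leaf $L$ outside $\pi^{-1}(S)$ accumulates at a transverse zero $o$, then $\overline L$ is a neighborhood of $o$.}

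Use coordinates $(x,z)$ at $o$ and let $\Sigma=\overline L\cap\{x=0\}$. Let $\beta$ be a short path with $\beta(0)=0$, leafwise on $(0,1)$. We claim that its lift from any $z\in\Sigma$ near $o$ ends in $\overline L$.

Take $p_\nu\in L$ tending to $z$, and $\sigma_\nu\downarrow0$. By Proposition \ref{model}(2) there are $g_\nu\to\mathrm{id}$ in $\TT$ and leafwise paths from $\pi(p_\nu)$ to $g_\nu\beta(\sigma_\nu)$ whose lengths tend to $0$. Continue each of them by $g_\nu\beta|_{[\sigma_\nu,1-\sigma_\nu]}$. The resulting path is leafwise, so its lift from $p_\nu$ lies in $L$. By continuous dependence, the ends of these lifts tend to the end of the lift of $\beta$ from $z$. This proves the claim.

The claim applies to the small nonzero multiples of the loops in Proposition \ref{model}(3), and to their reverses. By Lemma \ref{closed}, $\Sigma$ is a neighborhood of $o$ in the fiber. Now let $p\notin\pi^{-1}(S)$ be near $o$. The path from $\pi(p)$ to $0$ given by Proposition \ref{model}(2) lifts to a path from $p$ to a point of $\Sigma$ near $o$. The claim, applied to its reverse, gives $p\in\overline L$. Such points $p$ are dense near $o$.

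\emph{Step 2.} For $p\in U$, let $L_p$ be its leaf, $O$ its orbit, and $K_p$ the closure of $L_p$ in $O$. Choose $q\in L_p$ very close to a transverse zero, and lift from $q$ the path joining $\pi(q)$ to $0$. The lift is horizontal and lies in $L_p$, except for its end $o$, which is a transverse zero. Hence $o\in O$ and $o\in K_p$.

On the manifold $O$, the distribution $\D$ is bracket generating of step at most $s$. By Step 1, $K_p$ is a neighborhood in $O$ of $o$, and therefore of some point of $L_p$. As $K_p$ is invariant under the flow of $Z$, it is a neighborhood of $p$.

If $q\in K_p\cap U$, then $K_p\supset K_q$, so $K_p$ is a neighborhood of $q$ as well. Thus $K_p\cap U$ is open and closed in $O\cap U$. The latter is the complement in $O$ of a proper analytic subset, so it is connected and dense. Hence $K_p=O$.
\end{proof}

\subsection*{Proof of Theorem \ref{local} and Proposition \ref{details}}
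Suppose that $\D$ is given by \eqref{system} and has step at most $s$. Put $\pi=x$, $Z=X^\D$ and $\mathcal S=\pi^{-1}(S)$. Let $\Omega$ be a small ball around the origin. Define $\Delta$ as the set of points of $\Omega$ having a neighborhood $\Omega'$ such that every leaf of $Z|_\Omega$ meeting $\Omega'\setminus\mathcal S$ accumulates at a point of $\Omega\cap\{x=0\}$.

The set $\Delta$ is open, and $\Delta\setminus\mathcal S$ is a union of leaves of $Z|_\Omega$. Lifting the paths to $0$ of Proposition \ref{model}(2) shows that $\Delta\supset\Omega\cap\{x=0\}$. Lemma \ref{criterion}, applied on $\Delta$, proves item (1) and Proposition \ref{details}. Item (2) holds in this case with $\Delta^*=\Delta\setminus\mathcal S$.

Suppose now that $\D$ is singular, so that $r<n$. On a small polydisc choose generically independent Legendrian fields $\xi_1,\dots,\xi_r$, and $s$ such that all their brackets are holomorphic combinations of those of length $\le s$. Order the coordinates $(x,z)$ so that $\det(\xi_ix_j)\not\equiv0$. Pick a point $(x^0,z^0)$ of the polydisc where this determinant and $z_1$ are nonzero. Set
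\[
g(z)=\chi(z_1/z_1^0)\,x^0,\qquad\chi(\tau)=2\tau-\tau^2,\qquad\pi=x-g(z).
\]
The graph of $g$ over the segment $[0,z^0]$ stays in the polydisc. It ends at $(x^0,z^0)$, where $d\pi=dx$ and so $J\neq0$. By analytic continuation, the germ of $J(g(z),z)$ at $0$ is not zero. Hence there are transverse zeros with $J\ne0$ arbitrarily close to the origin.

Take $Z=JX^\D$. Near each of these zeros $Z$ is a unit times $X^\D$, and the regular case provides $\Delta^*$. \qed

\subsection*{Proof of Theorem \ref{global}}
The distribution is algebraic. Choose an affine open set on which it is regular and has a frame. Remove the zeros of a finite set of nonzero generators of the coordinate ring, and adjoin their inverses. We obtain $V$ as in Section \ref{weights}, on which $\D$ has step at most some $s$. Take $\pi$, $J$, $m$ from Proposition \ref{proj}, and $X$, $S$ from Proposition \ref{model}.

For an integer $N$ to be fixed later, put
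\[
Q(x)=(x_1^N-1,x_2,\dots,x_r).
\]
Let $\widetilde X$ be the polynomial vector field with $dQ(\widetilde X)=Nx_1^{N-1}X\circ Q$. Define
\[
Z=J\widetilde X^\D,\qquad U=V\setminus\big(\{\pi_1J=0\}\cup(Q\circ\pi)^{-1}(S)\big),
\]
the lift being taken through $\pi$. A leaf of $Z$ in $V$ that meets $U$ meets $V\setminus U$ in a discrete subset of the leaf. Its intersection with $U$ is thus connected and dense in it, so it suffices to prove density for the leaves in $V$ that meet $U$.

Let $K$ be the closure in $V$ of such a leaf, and let $K^\circ=K\setminus\{J=0\}$. The set $K$ is $Z$-invariant and $K^\circ$ is dense in it. By Lemma \ref{criterion}, applied to the map $Q\circ\pi$, it is enough to show that
\begin{equation}\label{goal}
\text{some }w\in K^\circ\text{ satisfies }\pi(w)\in\ell\text{ and }\pi_1(w)^N=1 .
\end{equation}
From now on, the exponents $c,c_1,c_2$ depend only on $V$, the $\xi_i$ and $\pi$. In particular they are independent of $N$ and $K$. We shall prove two assertions, the first being a step towards the second.
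\begin{enumerate}
\item[\textbf{(I)}] There is $p_1\in K$ with $\pi(p_1)=0$.
\item[\textbf{(II)}] There is $p_0\in K$ with $\pi(p_0)\in\ell$, $|\pi_1(p_0)|\le1/2$ and $|J(p_0)|\ge\rho(p_0)^{-c}$.
\end{enumerate}

\noindent\emph{Claim.} If $N$ is large enough, independently of $K$, then (II) implies \eqref{goal}.

\begin{proof}
Suppose that $\pi_1^N\ne1$ everywhere on $A=K^\circ\cap\pi^{-1}(\ell)$. On $\ell$, the field $\widetilde X$ is a nonzero constant times $(x_1^N-1)^{\deg X}\partial_1$. So through each point of $A$ passes a nonconstant piece of leaf of $Z$ contained in $A$.

Let $w\in A$. Both $J$ and $J\partial_1^\D$ are polynomial. Hence, for $c_1$ large, within distance $|J(w)|\rho(w)^{-c_1}\le1$ of $w$ we have
\[
|J|\ge|J(w)|/2,\qquad|\partial_1^\D|\le\rho(w)^{c_1}/|J(w)| .
\]
The integral curve of $\partial_1^\D$ from $w$ therefore exists, and stays in $\{J\ne0\}$, on the disc of radius $|J(w)|^2\rho(w)^{-2c_1}$. Apart from the finitely many times at which $\pi_1^N=1$, it runs in the leaf of $Z$ through $w$. So it lies in $K$, hence in $A$, and there are no such times.

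The identity $(x_1^N-1)^{-1}=\frac1N\sum_{a^N=1}a/(x_1-a)$ shows that $|x_1^N-1|$ is at least the distance from $x_1$ to the $N$th roots of unity. We conclude that
\[
|J|^2\le\rho^{2c_1}|\pi_1^N-1|\quad\text{on }A .
\]
Thus $F=J^3/(\pi_1^N-1)$, which is holomorphic and nonzero near $A$, satisfies $|F|\le\rho^{2c_1}|J|$ on $A$.

Write $\rho_0=\rho(p_0)$ and $A_0=A\cap V_{p_0}\cap\{|\pi_1|\le\rho_0\}$. After increasing $c$, we have $|F|,|J|^3\le\rho_0^c$ on $A_0$ and, by (II), $|F(p_0)|\ge\rho_0^{-c}$. Take $\varphi$ from Proposition \ref{proj}(1) at $p_0$ with $T=1$, and put
\[
\Psi=\log|F|+6c\log\rho_0\cdot\Big(\varphi+\frac{|\pi|^2}{4\rho_0^2}-|w-p_0|^2\Big).
\]
This function is strictly subharmonic along the pieces of leaves in $A$. It tends to $-\infty$ on $A_0$ as $J\to0$, so it attains a maximum on $A_0$. We have $\Psi(p_0)\ge-c\log\rho_0$, whereas
\[
\Psi\le-2c\log\rho_0\ \text{ if }|w-p_0|=1,\qquad
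\Psi\le(4c+1-N)\log\rho_0\ \text{ if }|\pi_1|=\rho_0 .
\]
The last bound uses $|\pi_1^N-1|\ge\rho_0^{N-1}$. If $N>5c+1$, the maximum is a local maximum on $A$, which is impossible.
\end{proof}

We fix such an $N$. Both assertions rely on the following observation. Let $\delta$ be a nonconstant integral curve of $a\widetilde X$, where $a$ is holomorphic on an open subset of $\CC^r$, and put
\[
K_\delta=\{(\zeta,w):w\in K^\circ,\ \pi(w)=\delta(\zeta)\}.
\]
Through each of its points, $K_\delta$ contains the graph of a local integral curve of $(a\circ\pi)Z/J$. This curve is immersed and horizontal. At a local maximum on $K_\delta$, a smooth function has nonpositive Laplacian along that graph.

\begin{lem}\label{holder}
Let $\alpha=1/(m+1)$. There are $\eta_0,C>0$ with the following property. Let $\delta$ be an integral curve of some $a\widetilde X$, defined near the disc $|\zeta|\le2$, with $|\delta-\delta(0)|<\eta\le\eta_0$ on that disc. For every $p\in K$ over $\delta(1)$ there is $p'\in K$ over $\delta(0)$ with $|p'-p|\le C\eta^\alpha$.
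\end{lem}
\begin{proof}
We may assume that $\delta$ is nonconstant. Choose $\eta_0$ with $5(2\eta_0)^\alpha\le1$. Let $(\zeta_0,q)\in K_\delta$ with $0<b=|\zeta_0|\le1$, and put $\kappa=2\eta b$. We show that
\[
A'=\{(\zeta,w)\in K_\delta:|\zeta|\le2b,\ |w-q|\le5\kappa^\alpha\}
\]
contains a point with $|\zeta|\le b/2$.

By Schwarz's lemma, $|\pi-\pi(q)|\le\kappa$ on $A'$. Take $\varphi$ from Proposition \ref{proj}(1) at $q$ with $T=\kappa^{-2\alpha}$, and let $\psi=\varphi+T^m|\pi-\pi(q)|^2$. Then $\Lv\psi\ge2|v|^2$, and $0\le\psi\le2\kappa^{2\alpha}$ on $A'$. If $|\zeta|>b/2$ throughout $A'$, then for $\varepsilon>0$ the function
\[
\Psi=\varepsilon\log|J(w)|-\log\frac{|\zeta|}{b}+\frac{\psi(w)-|w-q|^2}{8\kappa^{2\alpha}}
\]
attains a maximum on $A'$. It is strictly subharmonic along the graphs. The sum of its last two terms is nonnegative at $(\zeta_0,q)$. That sum is at most $\frac14-\log2<0$ where $|\zeta|=2b$, and at most $\log2+\frac14-\frac{25}8<0$ where $|w-q|=5\kappa^\alpha$. Since $|J|$ is bounded on $A'$, for small $\varepsilon$ the maximum is a local maximum on $K_\delta$. This is a contradiction.

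If $p\in K^\circ$, we start from $(1,p)$ and iterate, stopping if $\zeta=0$ is reached. We get $(\zeta_j,q_j)\in K_\delta$ with $|\zeta_j|\le2^{-j}$ and $|q_{j+1}-q_j|\le5(2^{1-j}\eta)^\alpha$. The limit of the $q_j$ is the required $p'$.

For general $p\in K$, take $p_\nu\in K^\circ$ tending to $p$. The integral curves $\delta_\nu$ with $\delta_\nu(1)=\pi(p_\nu)$ converge to $\delta$ and satisfy the hypothesis for large $\nu$. Any limit point of the corresponding $p_\nu'$ will do.
\end{proof}

\subsection*{Proof of Assertion (I)}
Lemma \ref{holder}, with small constants $a$, shows that $\pi(K)$ meets each leaf of $\widetilde X$ in an open and closed subset of that leaf. Hence $\pi(K)$ is a union of leaves of $\widetilde X$.

Take $q\in K\cap U$. In the leaf of $X$ through $Q(\pi(q))$, choose $\delta$ as in Proposition \ref{model}(4), with $\varepsilon$ very small. Join $Q(\pi(q))$ to $\delta(0)$ by a leafwise path avoiding the branch locus $\{x_1=-1\}$ of $Q$; this locus meets the leaf discretely. The path lifts through $Q$ to a path from $\pi(q)$ in a leaf of $\widetilde X$. So, for one of the branches of $Q^{-1}$ near $0$, the curve $\tilde\delta=Q^{-1}\circ\delta$ satisfies $\tilde\delta(0)\in\pi(K)$. This curve is defined where $\re\zeta<3$ and $\re\zeta-\im\zeta<3$, and it is an integral curve of some $a\widetilde X$.

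Fix a point of $K$ over $\tilde\delta(0)$. Move by unit steps from $0$ to $-k$, and then from $-k$ to $-k-k\ii$. At each step apply Lemma \ref{holder}, after a rotation and translation of $\zeta$, to the disc of radius $2$ centered at the end $\zeta'$ of the step. On that disc
\[
|\tilde\delta-\tilde\delta(\zeta')|<C'\varepsilon e^{-j},\qquad j=\im\zeta'-\re\zeta'\ge0,
\]
and each integer $j$ occurs at most twice. The total displacement is thus bounded independently of $k$, and we obtain a bounded sequence in $K$ over the points $\tilde\delta(-k-k\ii)$.

Passing to a subsequence, we find that $\pi(K)$ meets $Q^{-1}(\ell\setminus\{0\})=\ell\setminus\{x_1^N=1\}$. This set is a leaf of $\widetilde X$ and contains $0$. \qed

\subsection*{Proof of Assertion (II)}
Choose $c_2\ge1$ so large that $|\pi|\le1/4$ within distance $\sigma=\rho(p_1)^{-c_2}$ of $p_1$. Take $\varphi$ from Proposition \ref{proj}(2) at $p_1$ with $R=16/\sigma^2$.

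Let $q_\nu\in K^\circ$ tend to $p_1$. The first component of $\widetilde X$ does not vanish near the disc $\ell\cap\{|x_1|\le1/2\}$. Dividing $\widetilde X$ by it, we get for large $\nu$ an integral curve $\delta_\nu(\zeta)$, $|\zeta|<1/2$, which passes through $\pi(q_\nu)$ and has first coordinate $\zeta$. These curves converge uniformly to $(\zeta,0,\dots,0)$.

On $K_{\delta_\nu}\cap\{|w-p_1|\le\sigma\}$ we have $|\zeta|\le1/4$, so the function
\[
\varepsilon\log|J|+\varphi-|w-p_1|^2/8
\]
attains a maximum there, say at $w_\nu$. The sum of its last two terms is at most $-\sigma^2/16$ where $|w-p_1|=\sigma$, and at least $-|q_\nu-p_1|^2/8$ at $q_\nu$. For $\nu$ large and $\varepsilon=\varepsilon_\nu>0$ small, the maximum is therefore a local maximum on $K_{\delta_\nu}$. So $\Lv\varphi(v)\le|v|^2/8$ for some nonzero $v\in\D$ at $w_\nu$. By the choice of $\varphi$,
\[
|J|^2+|\pi_2|^2+\dots+|\pi_r|^2>R^{-m}\quad\text{at }w_\nu .
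\]
A limit point $p_0$ of the $w_\nu$ lies in $K\cap\pi^{-1}(\ell)$ and satisfies $|\pi_1(p_0)|\le1/4$ and $|J(p_0)|^2\ge R^{-m}$. Since $\rho(p_1)\le\rho(p_0)^2$, Assertion (II) follows. This completes the proof of Theorem \ref{global}. \qed

\subsection*{Proof of Corollary \ref{dense}}
In the preceding proof, choose $V$ so small that $\D$ is bracket generating on it. Then $U$ is a single orbit. \qed

\subsection*{Proof of Theorem \ref{integrals}}
Take $Z$ from Theorem \ref{local} or Theorem \ref{global}, and let $f$ be meromorphic with $Zf=0$. Let $p$ be a point of $\Delta^*$, respectively of $U$, at which $f$ is holomorphic. Then $f$ equals $f(p)$ at all points of the leaf through $p$ where it is holomorphic. By density, $f$ is constant near $p$ in the orbit of $p$. So $df$ vanishes on $\D$ over an open set, hence everywhere. The converse holds because $Z$ is Legendrian. \qed

\section{Final remarks}

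\begin{rem}
For separated variables, the brackets of length $\ge2$ of the $\partial_i^\D$ are vertical fields given by the partial derivatives of the coefficients of $(d\omega_1,\dots,d\omega_{n-r})$. At every point they span the space $W_\D=\ker\partial_zH_\D$ of \cite{FR1}. So the orbits are the components of the levels of $H_\D$. Let $\mathcal B\subset\Delta$ be a neighborhood of $0$ on which the levels are connected. On the saturation of $\mathcal B\setminus\mathcal S$, every leaf of $Z$ is then dense in its whole level. In \cite{FR1}, density on a neighborhood minus a hypersurface is obtained only for $r=2$.
\end{rem}

\begin{rem}
The classical count of functional parameters shows that separation of variables is exceptional. The $k$-jets of systems \eqref{system} form a space of dimension $r(n-r)\binom{n+k}{n}$. Those that are equivalent to a jet with separated variables form a constructible set of dimension at most
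\[
r(n-r)\binom{r+k}{r}+n\binom{n+k+1}{n}.
\]
If $r(n-r)>n$ and $k$ is large, the closure of this set is a proper subvariety. A distribution whose jet at $0$ lies outside it cannot be given separated variables at any point near $0$.
\end{rem}

\begin{rem}
The hypersurface $\mathcal S$ cannot be omitted in general. For $r=n=2$, every vector field has an invariant analytic curve through the origin \cite{CS}.

Nor can the field $X$ of Proposition \ref{details} be chosen independently of $s$. Given $X=A\partial_1+B\partial_2\neq0$, choose $f$ so that $\omega=f\,(B\,dx_1-A\,dx_2)$ is not closed. The distribution $dz=\omega$ is bracket generating, but $z$ is a first integral of $X^\D$.
\end{rem}

At a singular point of $\D$ we have proved only the weaker item (2) of Theorem \ref{local}.

\medskip
\noindent\textbf{Question.} Does item (1) hold for singular germs, with $\mathcal S$ containing the singular set?

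\section{Proof of Proposition \ref{model}}\label{secmodel}

We first choose the loops, and then a foliation that contains small perturbations of them. Let $\nu=1+\ii$ and $I_a=[2a,2a+1]$ for $a=1,2,\dots$. Given $h\in C^1(I_a,\CC^{r-1})$, define a Lipschitz loop $\gamma_{a,h}$, parametrized by $t\in I_a$, by
\[
x_j=(t-2a)^\nu(2a+1-t)^\nu h_j(t)\quad(j<r),\qquad x_r=tx_1 .
\]
It depends linearly and continuously on $h$. We call $h$ \emph{admissible} if its components have no zeros.

\begin{lem}\label{loops}
For each $a\ge1$ and $k\ge2$, the elements $P_k(\gamma_{a,h})$ with $h$ admissible span $\mathfrak f_k$.
\end{lem}
\begin{proof}
Let $F$ be the composition of $P_k$ with a linear form that kills these elements. By Lemma \ref{span}, it suffices to show that $F$ vanishes on all loops.

Admissibility is an open condition and $F$ is a polynomial, so $F(\gamma_{a,h})=0$ for all $h$. In particular $F(y,ty_1)=0$ for every $C^1$ map $y=(y_1,\dots,y_{r-1})$ with compact support in the interior of $I_a$. By reparametrization,
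\[
F(y,\tau y_1)=0
\]
for all such $y$ and all increasing $C^1$ diffeomorphisms $\tau$ of $I_a$. These diffeomorphisms form an open subset of the affine space of real $C^1$ functions fixing the endpoints. As $F$ is a complex polynomial, the identity extends to all complex $C^1$ functions $\tau$ fixing the endpoints. The condition at the endpoints is irrelevant, since $y$ vanishes near them.

So $F$ vanishes on every $C^1$ loop $(y,x_r)$, compactly supported in the interior of $I_a$, such that $y_1$ has no zero on the support of $x_r$. These loops are dense. Indeed, compactly supported $C^1$ loops are dense, and the image of $y_1$ has measure zero in $\CC$. The last condition is thus achieved by adding to $y_1$ a small generic multiple of a cutoff function.
\end{proof}

By Lemma \ref{loops} we can choose one admissible $h$ on each of $I_1,I_2,\dots$ in turn, each time enlarging the span in some $\mathfrak f_k$ with $2\le k\le s$. After finitely many steps we have an $s$-spanning family, with one loop over each of $I_1,\dots,I_A$.

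\subsection*{The foliation}
For $j<r$ put
\[
a_j(t)=\frac{\mu_j}{t}+\sum_{a=1}^A\Big(\frac{\nu}{t-2a}+\frac{\nu}{t-2a-1}\Big)+R_j(t),
\]
and put $a_r=a_1+1/t$. Here $\mu_1=\nu$, $\mu_j=\nu+1$ for $2\le j\le r$, and $R_j$ is a finite sum of fractions $\mu/(t-b)$ with poles outside $\{0\}\cup\bigcup I_a$.

Such sums approximate any continuous function on $\bigcup I_a$ uniformly. To see this, approximate the function by a polynomial, and the polynomial by Riemann sums of its Cauchy integral over a large circle. We choose $R_j$ so that, on each $I_a$, the function
\[
a_j-\frac{\nu}{t-2a}-\frac{\nu}{t-2a-1}
\]
is very close to $h_j'/h_j$. The system
\begin{equation}\label{log}
\frac{dx_j}{dt}=a_j(t)\,x_j\quad(1\le j\le r),\qquad x_r=tx_1,
\end{equation}
then has a solution $\gamma_{a,\tilde h}$ over each $I_a$, with $\tilde h$ close to $h$ in $C^1$. These solutions still form an $s$-spanning family.

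After a small perturbation, the residues of the $R_j$ are nonreal and different $R_j$ have no common pole. We then add to each $R_j$ three fractions with new poles and residues $\ii$, $\sqrt2+\sqrt3\,\ii$ and $b_0\ii$. The number $b_0>0$ is taken so large that the sum of the finite residues of each $a_j$ has positive imaginary part. The new poles are placed so far away that the approximation is preserved.

Write $a_j=\sum_{b\in\mathcal P}\mu_{jb}/(t-b)$, where $\mathcal P\subset\CC$ is the set of all poles. By construction we have:
\begin{itemize}
\item[$(*)$] at each point of $\mathcal P\cup\{\infty\}$, the nonzero residues of the forms $a_1dt,\dots,a_rdt$ lie all in the open upper half-plane or all in the open lower half-plane.
\end{itemize}
Define
\[
X=\prod_{b\in\mathcal P}(x_r-bx_1)\sum_{j=1}^r\sum_{b\in\mathcal P}\frac{\mu_{jb}\,x_j}{x_r-bx_1}\,\partial_j,
\qquad
S=\Big\{x_1\cdots x_{r-1}\prod_{b\in\mathcal P}(x_r-bx_1)=0\Big\}.
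\]
The field $X$ is polynomial and homogeneous. It is tangent to the coordinate hyperplanes. It is also tangent to $\{x_r=bx_1\}$ for $b\in\mathcal P\setminus\{0\}$, because $\mu_{rb}=\mu_{1b}$. Outside $S$, with $t=x_r/x_1$, it is a nonvanishing multiple of $\sum a_j(t)x_j\partial_j$, and the latter field sends $t$ to $1$. So the leaves outside $S$ are the solutions of \eqref{log} with nonzero coordinates. Items (1) and (3) follow.

\subsection*{Proof of item (2)}
Fix $t_0\notin\mathcal P$ and let $\Sigma_0=\{x\notin S:t=t_0\}$. The group $\TT$ acts transitively on $\Sigma_0$. The monodromy of \eqref{log} around $b$ is $\operatorname{diag}(e^{2\pi\ii\mu_{jb}})\in\TT$. Around $0$ it is the homothety of ratio $e^{-2\pi}$. Around a pole of $R_j$ it moves only $x_j$, together with $x_r$ if $j=1$. By Kronecker's theorem, $\mathbb Z+\mathbb Z\ii+\mathbb Z(\sqrt2+\sqrt3\,\ii)$ is dense in $\CC$. Hence the monodromy group is dense in $\TT$.

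We show first that every $x\notin S$ is joined to some $\hat x\in\Sigma_0$ by a leafwise path of length $\le C|x|$. This is clear if $t(x)$ lies outside fixed small discs around the points of $\mathcal P\cup\{\infty\}$, since the $a_j$ are bounded there. In one of these discs, with coordinate $\tau=t-b$ or $\tau=1/t$, the solutions are
\[
x_j=c_j\tau^{\lambda_j}u_j(\tau),
\]
where the $\lambda_j$ are the residues and the $u_j$ are holomorphic and nonvanishing on the closed disc. By $(*)$ there is $\theta$ with $\re\theta>0$ such that $\re(\theta\lambda_j)<0$ whenever $\lambda_j\ne0$. Follow the spiral $\tau=\tau(x)e^{\theta\sigma}$, $\sigma\ge0$, to the boundary of the disc. Along it,
\[
|dx_j/d\sigma|\le C|x|\,e^{\sigma\re(\theta\lambda_j)}\big(|\lambda_j|+|\tau|\big),
\]
where $|x|$ is the norm of the initial point. The exponential is integrable if $\lambda_j\ne0$, and $\int|\tau|\,d\sigma$ is bounded independently of $x$. This gives the required length.

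Turning around $t=0$ indefinitely leads from $\hat x$ to the origin, along paths whose lengths form a geometric series of sum $\le C|\hat x|$. This proves the second statement of (2).

For the first, choose $g_0$ in the monodromy group with $g_0\hat x=g\hat y$, where $g\in\TT$ is as close to the identity as we wish. Represent $g_0$ by a closed path in the $t$-plane. Its lift from any $x'\in\Sigma_0$ has length $\le C(g_0)|x'|$. Starting from $\hat x$, turn $k$ times around $0$, follow this closed path, and turn $k$ times backwards around $0$. We arrive at $g\hat y$ after a length at most
\[
C|\hat x|+C(g_0)e^{-2\pi k}|\hat x|+C|g\hat y| .
\]
For large $k$ the middle term is at most $|\hat x|$. We finish with the image under $g$ of the path from $\hat y$ to $y$.

\subsection*{Proof of item (4)}
Let $G=\prod_{b\in\mathcal P\setminus\{0\}}(x_r-bx_1)$. Then $X/G=\sum_j ta_j(t)x_j\partial_j$ where $x_1G\neq0$. On $\ell\setminus\{0\}$ this field equals $\nu x_1\partial_1$, so $\ell\setminus\{0\}$ is a leaf.

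Take $t_0\ne0$ such that the disc $|t|\le e^3|t_0|$ contains no pole other than $0$. Every leaf outside $S$ has a point with $t=t_0$. The integral curve of $X/G$ from that point is given, for $\re\zeta<3$, by
\[
\delta_j(\zeta)=c_je^{\mu_j\zeta}u_j(t_0e^\zeta),\qquad c_j\neq0,
\]
with $u_j$ holomorphic and nonvanishing on that disc. The monodromy around $0$ allows us to make the $c_j$ arbitrarily small within the same leaf. Since $\re(\nu\zeta)=\re\zeta-\im\zeta$ and $|e^\zeta|<e^3$, the bound on $|\delta|$ follows.

At $\zeta=-k-k\ii$ we have $|e^{\nu\zeta}|=1$ and $|e^\zeta|=e^{-k}$. So $|\delta_1|\to|c_1u_1(0)|\ne0$, while $\delta_j\to0$ for $j\ge2$. This completes the proof of Proposition \ref{model}. \qed

\end{document}
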